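# Condensate fraction of the Bose gas in two dimensional optical lattices at finite temperature: complete Popov solution and exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Hartree-Fock-Bogoliubov-Popov equation for the condensate density on an arbitrary lattice, at every filling, repulsion and temperature. It never has more than two solutions. The second one appears only above an explicit coupling, between temperatures that obey $T_{C1}<T_{C2}<2T_{C1}$. The factor 2 is optimal: on the $L\times L$ lattice $T_{C2}/T_{C1}\to2$, while both temperatures and the jump vanish as $1/\log L$. We then test the approximation against the Bose-Hubbard Hamiltonian. We prove that weak repulsion increases the exact condensate on every finite periodic lattice, at every particle number $N\ge2$ and positive temperature. In the scaling regime where the Popov solution first becomes double valued, the exact condensate follows a continuous, positive curve with no jump.

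## I. Introduction

Cold bosons in an optical lattice are described by the Bose-Hubbard model [1]. On its superfluid side, a standard finite-temperature tool is the Hartree-Fock-Bogoliubov theory without the anomalous density, known as the Popov approximation [2].

Pires and de Passos [3] solved this approximation numerically on a $101\times101$ lattice, which they took to represent the thermodynamic limit. They found one condensate fraction below a temperature $T_{C1}$, two up to a temperature $T_{C2}$, and a first order transition there. They also found that repulsion can enlarge the condensate.

Double-valued solutions of such theories are known from expansions and numerics, and are usually considered artifacts [2,4]. Rigorous work has addressed a different approximation, the Bogoliubov free energy functional [5]. An infinite plane has no condensate at $T>0$ [6]. Its transition is expected to be of Berezinskii-Kosterlitz-Thouless type, and has been studied by improved mean-field and Monte Carlo methods [7].

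For the Hamiltonian itself, first order perturbation theory in the canonical ensemble was developed in [8], and correlation inequalities for the canonical ideal gas were proved by Sütő [9]. Classical field limits have been derived for grand canonical continuum gases in two dimensions [10,11], and for a canonical gas in one dimension [12].

In this work we prove the solution structure seen in [3] for every spectrum and give its range of validity. We also obtain a sharp universal bound on $T_{C2}$ and the dependence on lattice size. We then show, without approximation, that the enhancement by repulsion always occurs at weak coupling. To our knowledge these three results are new. Finally, we adapt the classical field limit to the canonical lattice gas, to decide whether the jump is real.

Section II sets up the model and proves the basic inequalities. Section III solves the Popov equation, Section IV contains the exact results, and Section V states what remains open.

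## II. Bose-Hubbard gas at finite temperature

### A. Particle number

We set the hopping, the lattice spacing and $k_B$ equal to one, and write $\beta=1/T$. On a periodic lattice of $N_s$ sites,

$$H=H_0+UW,\qquad H_0=\sum_k\zeta_kN_k,\qquad W=\tfrac12\sum_i n_i(n_i-1).\tag{1}$$

Here $n_i$ and $N_k$ are site and plane-wave occupations. For the square lattice, $N_s=L^2$ and $\zeta_k=4\sin^2(k_x/2)+4\sin^2(k_y/2)$.

Brackets denote canonical averages with $N$ particles, so the exact condensate fraction is $\langle N_0\rangle/N$. Constants $C$ may change from line to line and do not depend on $L$.

### B. Popov approximation

At filling $n$, the condensate density $n_0$ solves [3]

$$n=n_0+D(Un_0,T),\qquad D(\Delta,T)=\int d(\zeta,\Delta,T)\,\nu(d\zeta),\tag{2}$$

$$d=\frac{\zeta+\Delta}{2E}\coth\frac{E}{2T}-\frac12,\qquad E=\sqrt{\zeta^2+2\zeta\Delta}.$$

On a finite lattice $\nu=N_s^{-1}\sum_{k\ne0}\delta_{\zeta_k}$. The divergent $k=0$ term is omitted.

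We allow any nonzero finite measure $\nu$ on a bounded subset of $(0,\infty)$ with $\int\nu(d\zeta)/\zeta<\infty$. This also covers infinite lattices in three or more dimensions. Since $0\le d\le T/\zeta+\frac12\sqrt{1+\Delta/\zeta}$, the function $D$ is finite and continuous. It increases strictly with $T$.

**Lemma.** *For all $\zeta,T>0$:*

*(a) $\partial_\Delta^2d>0$ for $0\le\Delta\le\sqrt3\,T$;*

*(b) $\partial_\Delta d>0$ for $\Delta\ge\sqrt3\,T$;*

*(c) $d(\zeta,\Delta,T)>d(\zeta,0,T/2)$ for all $\Delta\ge0$.*

*Proof.* By scaling, take $2T=1$. Put $u=E^2$ and

$$\phi(u)=\frac{\coth E}{E}=\sum_{m\in\mathbb Z}\frac1{u+\pi^2m^2},\qquad \Phi=2d+1=\frac{u+\zeta^2}{2\zeta}\,\phi(u).$$

(a) Since $\partial_\Delta=2\zeta\partial_u$,

$$\frac{\partial_\Delta^2\Phi}{2\zeta}=2\phi'+(u+\zeta^2)\phi''=2\sum_m\frac{\zeta^2-\pi^2m^2}{(u+\pi^2m^2)^3}.$$

If $\zeta\ge\Delta$, then $\zeta^2\ge u/3$. The middle expression is therefore at least

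$$2\phi'+\tfrac43u\phi''=\tfrac43u^{-1/2}(u^{3/2}\phi')'.$$

This is positive because $-2u^{3/2}\phi'=\coth E+E/\sinh^2E$ has negative derivative.

If $\zeta<\Delta\le\sqrt3/2$, the $m=0$ term of the sum is $[\zeta(\zeta+2\Delta)^3]^{-1}>16/243$. The other terms add up to more than $-2\sum_{m\ge1}(\pi m)^{-4}=-1/45$, so the sum is positive.

(b) Differentiation gives

$$\partial_\Delta\Phi=\frac{\zeta\Delta}{E^2\sinh^2E}\left[\frac{\sinh2E}{2E}-1-\frac\zeta\Delta\right].$$

For $\Delta^2\ge3/4$ we have $\sinh(2E)/(2E)-1>\frac23E^2>\frac43\zeta\Delta\ge\zeta/\Delta$.

(c) Let $p=(E\coth E)/\zeta$. Then $p\ge\coth\zeta>1$, because $E\ge\zeta$ and $E\coth E$ is increasing. Hence

$$\Phi=\tfrac12\left(p+\frac{\coth^2E}{p}\right)>\tfrac12\left(p+\frac1p\right)\ge\tfrac12(\coth\zeta+\tanh\zeta)=\coth2\zeta.$$

The right side equals $2d(\zeta,0,T/2)+1$. ∎

## III. Results in the Popov approximation

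### A. Critical temperatures

Define $T_{C1}$, which is the ideal gas temperature, and a coupling $U_*\ge0$ by

$$D(0,T_{C1})=n,\qquad \kappa(T)=\int\frac{\nu(d\zeta)}{4T\sinh^2(\zeta/2T)},\qquad U_*=\frac1{\kappa(T_{C1})}.\tag{3}$$

**Theorem 1.** *Let $n,U>0$. For every admissible $\nu$, the positive solutions of (2) are as follows.*

1. *If $U\le U_*$, there is one solution for $T<T_{C1}$ and none for $T\ge T_{C1}$. It decreases continuously to zero as $T\uparrow T_{C1}$.*
2. *If $U>U_*$, there is a temperature $T_{C2}$ with*
$$T_{C1}<T_{C2}<2T_{C1}.\tag{4}$$
*There is one solution for $T\le T_{C1}$, there are two for $T_{C1}<T<T_{C2}$, and there is none above $T_{C2}$. As $T$ grows, the upper solution decreases and the lower one increases. They meet at $T_{C2}$, at a value $0<n_0^*\le\sqrt3\,T_{C2}/U$. The temperature $T_{C2}$ increases strictly with $U$.*
3. *For $0<T<T_{C1}$, the solution as a function of $U$ rises to a single maximum and then decreases to zero.*

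*Proof.* Put $F_T(n_0)=n_0+D(Un_0,T)$. By the Lemma, $F_T$ is strictly convex for $Un_0\le\sqrt3T$ and increases strictly to infinity beyond that point. It therefore has a unique minimizer, lying in $[0,\sqrt3T/U]$, and is strictly monotone on each side of it. Its right derivative at zero is $1-U\kappa(T)$, by monotone convergence of the difference quotients.

For $T<T_{C1}$ we have $F_T(0)<n$, so there is exactly one root. If $U\le U_*$, then $F_{T_{C1}}$ increases strictly from the value $n$. This excludes positive roots for all $T\ge T_{C1}$.

If $U>U_*$, then $\min F_{T_{C1}}<n$. The minimum of $F_T$ is continuous and strictly increasing in $T$. By part (c) it exceeds $D(0,T/2)$, which equals $n$ at $T=2T_{C1}$. Thus it crosses $n$ at a unique $T_{C2}$ satisfying (4).

Since $F_T(0)>n$ for $T>T_{C1}$, the count of roots follows. The intervals $\{F_T<n\}$ shrink strictly and continuously as $T$ grows, which gives the behaviour of the branches.

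In the variable $\Delta=Un_0$, the function $F_T=\Delta/U+D(\Delta,T)$ decreases strictly with $U$ at each $\Delta>0$. Hence $T_{C2}$ increases with $U$.

For $T<T_{C1}$, the same fact shows that the root $\Delta(U)$ increases continuously from zero to the point where $D=n$. The function $D$ first falls, with initial slope $-\kappa$, and then rises. Therefore $n_0=n-D(\Delta(U),T)$ first rises and then falls to zero. ∎

### B. Dependence on the lattice size

For the square lattice put $\lambda_j=4\pi^2|j|^2$, with $j\in\mathbb Z^2\setminus\{0\}$, and

$$A=\frac{\pi e^{2\gamma}}{\Gamma(1/4)^4}\approx0.0577,\qquad g_*=\Big(\sum_j\lambda_j^{-2}\Big)^{-1}=\frac{24\pi^2}{\mathsf G}\approx258.6.$$

Here $\gamma$ is Euler's constant and $\mathsf G$ is Catalan's constant.

**Theorem 2.** *Fix $n,U>0$ and let $L\to\infty$. Then $U_*\sim g_*/(T_{C1}L^2)$. Up to errors $O(\log\log L/\log^2L)$,*

$$n=\frac{T_{C1}}{4\pi}\log(AL^2T_{C1}),\qquad n=\frac{T_{C2}}{8\pi}\log\left[\frac e2\Big(1+\frac{8\pi}U\Big)AL^2T_{C2}\right].\tag{5}$$

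*Moreover,*

$$T_{C1}\sim\frac{2\pi n}{\log L},\qquad \frac{T_{C2}}{T_{C1}}\to2,\qquad n_0^*\sim\frac{T_{C2}}{U+8\pi}.\tag{6}$$

*Proof.* Let $S_L(m)=L^{-2}\sum_{k\ne0}(\zeta_k+m)^{-1}$, and let $S(m)$ be the corresponding integral. We use the standard expansions [13]

$$S_L(0)=\frac{\log(32AL^2)}{4\pi}+O(L^{-1}),\qquad S(m)=\frac{\log(32/m)}{4\pi}+O\big(m\log\tfrac1m\big).$$

For $m\le1$, the Riemann sum error is $|S_L(m)-S(m)|\le C/(m^2L)$.

Take $T$ of order $1/\log L$ and $0\le\Delta\le2T$. Separating the $m=0$ term of $\phi$ gives

$$d=\frac T{2\zeta}+\frac T{2(\zeta+2\Delta)}+r,\qquad r=\frac{\zeta+\Delta}{2T}\sum_{m\ge1}\frac1{E^2/4T^2+\pi^2m^2}-\frac12.\tag{7}$$

The remainder $r$ and its first derivatives in $\zeta$ and $\Delta$ are $O(T^{-3})$. Its lattice average thus equals $\int r\rho\,d\zeta+O(T^{-3}/L)$, where the density of states satisfies $\rho(\zeta)=1/(4\pi)+O(\zeta)$ near zero.

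The function $\tilde r=r+T/(\zeta+T)$ is bounded by $CT^2/(\zeta+T)^2$. Replacing $\rho$ by $1/(4\pi)$ on $(0,\infty)$ therefore changes $\int\tilde r\rho\,d\zeta$ by $O(T^2\log\frac1T)$.

An antiderivative of $\tilde r$ is

$$T\log\Big(2\sinh\frac E{2T}\Big)-\frac\zeta2+T\log\frac{\zeta+T}E.$$

It tends to $0$ at $\zeta=0$ and to $\Delta/2$ at infinity. Collecting terms,

$$D=\frac T2\big[S_L(0)+S_L(2\Delta)\big]-\frac T{4\pi}\log\frac{32}T+\frac\Delta{8\pi}+O\big(T^2\log\tfrac1T\big).\tag{8}$$

Setting $\Delta=0$ and using monotonicity in $T$ gives both statements about $T_{C1}$.

Write $k=2\pi j/L$ with $|j_x|,|j_y|\le L/2$. Then $L^2\zeta_k\to\lambda_j$ and $L^2\zeta_k\ge16|j|^2$. Dominated convergence in (3) gives

$$\kappa(T)\sim TL^2/g_*.\tag{9}$$

Hence $U>U_*$ for large $L$. By (4), $T_{C2}$ is also of order $1/\log L$.

For $\Delta=\delta T$, with $\delta$ in a compact subset of $(0,2]$, equation (8) gives

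$$\frac{F_T}T=\frac1{8\pi}\log\frac{AL^2T}{2\delta}+\Big(\frac1U+\frac1{8\pi}\Big)\delta+O\big(T\log\tfrac1T\big).$$

The explicit part has its minimum at $\delta_*=U/(U+8\pi)<1$. Since $F_T$ has only one local minimum, its global minimizer satisfies $\delta\to\delta_*$. The condition $\min F_{T_{C2}}=n$ now gives the rest of (5) and (6). ∎

The factor 2 in (4) therefore cannot be lowered. Both condensed domains of [3] collapse onto $T=0$ as the lattice grows.

On a finite lattice, the two-solution domain also ends at a positive coupling. For $L=101$ and the value $T_{C1}=1.6954$ of [3], the leading formula gives $U_*\approx0.015$.

## IV. Exact results

### A. Effect of a weak repulsion

We now return to the Hamiltonian (1). The next theorem holds on any finite periodic Bravais lattice, in any dimension, with any translation invariant hopping.

**Theorem 3.** *Let $N\ge2$ and $0<T<\infty$. Suppose $\mathcal K=\{k:\zeta_k\le\epsilon\}$ is neither empty nor the whole zone, and put $N_{\mathcal K}=\sum_{k\in\mathcal K}N_k$. Then*

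$$\partial_U\langle N_{\mathcal K}\rangle\big|_{U=0}>0.\tag{10}$$

*On the square lattice, let $L\to\infty$ with $N/L^2\to n$ and fixed $T/T_{C1}\in(0,1)$. Then*

$$\partial_U\log\langle N_0\rangle\big|_{U=0}\sim\kappa(T)\sim TL^2/g_*.\tag{11}$$

*Proof.* In the plane-wave occupation basis, the diagonal of $W$ is $(N^2-Q)/N_s$, where $Q=\frac12\sum_kN_k(N_k+1)$. Since $N_{\mathcal K}$ commutes with $H_0$,

$$\partial_U\langle N_{\mathcal K}\rangle\big|_{U=0}=\frac\beta{N_s}\operatorname{Cov}(N_{\mathcal K},Q),\tag{12}$$

with the covariance taken in the ideal gas. This first order formula is standard [8]. The task is to determine its sign.

Let $z_k=e^{-\beta\zeta_k}$, and let $Z_M$ be the ideal partition function for $M$ particles. Define

$$p_\ell=\sum_kz_k^\ell,\qquad \theta_\ell=\frac1{p_\ell}\sum_{k\in\mathcal K}z_k^\ell,\qquad m(M)=\langle N_{\mathcal K}\rangle_M.$$

Every $z_k$ inside $\mathcal K$ exceeds every $z_k$ outside it, so $\theta_\ell$ increases strictly with $\ell$.

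*The function $m$ is convex.* We use the variation-diminishing argument of total positivity [14]. With $M$ particles, $P(N_k\ge\ell)=z_k^\ell Z_{M-\ell}/Z_M$. Summing over $\ell$ and $k$ gives, for any real $a,b$,

$$Z_M\,[m(M)-a-bM]=\sum_{\ell=0}^Mc_\ell Z_{M-\ell},$$

where $c_0=-a$ and $c_\ell=p_\ell(\theta_\ell-b)$ for $\ell\ge1$. As $\theta_\ell$ increases, the sequence $c$ has no subsequence with signs $(-,+,-)$.

Now $\sum_MZ_Ms^M=\prod_k(1-z_ks)^{-1}$. Convolution with one factor replaces $c_M$ by $z_k^M\sum_{\ell\le M}z_k^{-\ell}c_\ell$. If these partial sums showed the signs $(-,+,-)$, their terms would too.

Hence $m(M)-a-bM$ never shows that pattern. If $m(M)>\frac12[m(M-1)+m(M+1)]$ for some $M$, a line slightly above the chord would produce it. So $m$ is convex.

*The covariance is positive.* Put $q_\ell=p_\ell Z_{N-\ell}/Z_N>0$ for $1\le\ell\le N$. Then $\sum_\ell q_\ell=N$ and $\sum_\ell\ell q_\ell=\langle Q\rangle$.

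Apply the operator $\mathcal D=\sum_{k\in\mathcal K}z_k\partial_{z_k}$. It gives

$$\mathcal Dq_\ell=\ell q_\ell b_\ell,\qquad b_\ell=\theta_\ell-\frac{m(N)-m(N-\ell)}\ell.$$

By convexity of $m$, the sequence $b_\ell$ increases strictly. Also $\sum_\ell\ell q_\ell b_\ell=\mathcal DN=0$. Since $N\ge2$, it follows that $b_\ell$ changes sign once, from negative to positive. Let $\ell_0$ be a real number separating the two signs. Then

$$\operatorname{Cov}(N_{\mathcal K},Q)=\mathcal D\langle Q\rangle=\sum_\ell(\ell-\ell_0)\,\ell q_\ell b_\ell>0.$$

This proves (10).

*Size of the effect.* Put $\sigma=TL^2$. The $N_k$ with $k\ne0$ are independent geometric variables, conditioned on their sum $N'$ being at most $N$. Before conditioning, their means are at most $\sigma/(16|j|^2)$.

Let $\eta=N'-\mathbb EN'$, and let $Q'$ be the part of $Q$ with $k\ne0$. Independence gives

$$\mathbb E\eta^2=\sigma\kappa\asymp\sigma^2,\qquad \mathbb E\eta^4=O(\sigma^4),\qquad \operatorname{Var}Q'=O(\sigma^4).$$

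By (8), $\bar N_0=N-\mathbb EN'$ is of order $L^2$, which is much larger than $\sigma$. The conditioning event thus has probability $1-o(1)$, and it changes the variance of $\eta$ by $o(\sigma^2)$.

Insert $N_0=\bar N_0-\eta$ into $Q=\frac12N_0(N_0+1)+Q'$. This yields

$$\operatorname{Cov}(N_0,Q)=\bar N_0\,\sigma\kappa\,(1+o(1))+O(\sigma^3).$$

Equations (12) and (9) now give (11). ∎

Equation (2) gives $\partial_U\log n_0=\kappa$ at $U=0$. The initial Popov slope is therefore asymptotically exact.

At integer filling $n$, the exact $\langle N_0\rangle$ exceeds $n$ at $U=0$, because $k=0$ is the most occupied mode. It tends to the Mott value $n$ as $U\to\infty$. By (10), it attains its maximum at a finite, nonzero repulsion, for every $T>0$.

### B. Absence of the jump

By Theorem 2, the second branch appears when $UTL^2$ is of order one. We therefore let $L\to\infty$ with $N/L^2\to n$, $T\sim T_{C1}$, and

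$$g_L=UTL^2\to g\in[0,\infty),\qquad y_L=\frac{N/L^2-D(0,T)}T\to y\in\mathbb R.\tag{13}$$

Put $n_0=Tx$ in (2), so that $\Delta=g_Lx/L^2$. The remainder $r$ in (7) changes by $O(\Delta T^{-3})=o(T)$, and the Popov equation tends to

$$y=x-\sum_j\frac{gx}{\lambda_j(\lambda_j+2gx)}.\tag{14}$$

The right side is convex in $x$, with slope $1-g/g_*$ at zero. For every $g>g_*$, the upper solution ends at a positive $x$, so the jump survives this limit.

To describe the exact gas, take independent complex Gaussians $\xi_j$ with $\mathbb E|\xi_j|^2=1$. Define a field on the unit torus and its Wick powers [15],

$$\varphi(\mathbf r)=\sum_j\lambda_j^{-1/2}\xi_je^{2\pi\mathrm i\,j\cdot\mathbf r},\qquad Y_{pq}=\int:\!\varphi^p\bar\varphi^q\!:d\mathbf r.$$

Put $X=y-Y_{11}$. For $X>0$, set

$$V=\frac g2\Big[X^2+X(4Y_{11}+2\operatorname{Re}Y_{20})+4\sqrt X\operatorname{Re}Y_{21}+Y_{22}\Big].\tag{15}$$

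This equals $\frac g2\int:\!|\sqrt X+\varphi|^4\!:$.

**Theorem 4.** *In the limit (13),*

$$\frac{\langle N_0\rangle}{TL^2}\to f(y,g)=\frac{\mathbb E[Xe^{-V};X>0]}{\mathbb E[e^{-V};X>0]}.\tag{16}$$

*The function $f$ is continuous and strictly positive on $\mathbb R\times[0,\infty)$.*

*Proof.* Put $\sigma=TL^2$ and $\bar n=D(0,T)$. For $0\le s\le1$, define $H_s=H_0-sN_0/L^2$ and

$$B=\frac{\beta U}2\sum_i\big[n_i(n_i-1)-4\bar nn_i+2\bar n^2\big].$$

At fixed $N$, the operator $B$ differs from $\beta UW$ by a constant, and $B\ge-C\log^2L$. Let $Z'=\prod_{k\ne0}(1-z_k)^{-1}$ and

$$\mathcal Z_L(s)=\operatorname{Tr}e^{-\beta H_s-B}/Z'.$$

Then $\langle N_0\rangle/\sigma=\mathcal Z_L'(0)/\mathcal Z_L(0)$.

*Step 1: coherent states.* As in the upper-symbol method [11], we apply to each mode the identity

$$\sum_mz^m|m\rangle\langle m|=\int\frac{d^2\alpha}{\pi z}\,e^{-(1/z-1)|\alpha|^2}|\alpha\rangle\langle\alpha|.$$

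After removing a global phase, the site amplitudes are $\psi_i=\sqrt T\,(\sqrt{X_L}+\varphi_L(i))$, with $X_L>0$. The Gaussian field $\varphi_L$ has Fourier coefficients $\sqrt{v_j}\,\xi_j$, where

$$v_j=\frac1{\sigma(e^{\beta\zeta_k}-1)}\le\frac1{16|j|^2},\qquad v_j\to\frac1{\lambda_j}.$$

In a coherent state, the $n_i$ are independent Poisson variables with means $|\psi_i|^2$. For any function $F$ of these occupations,

$$\frac{\operatorname{Tr}(e^{-\beta H_s}F)}{Z'}=\int w_sF\,d\mathsf M,$$

$$d\mathsf M=\sigma\,dX_L\,dP(\xi)\,P(\{n_i\}|\psi)\,\mathbf 1_{\sum_in_i=N}.$$

The weight is $w_s=\exp[\sigma X_L(1-e^{-s/\sigma})-s/\sigma]$. It is at most $e^{sX_L}$, and their ratio tends to one for bounded $X_L$.

Summing over occupations gives $e^{-I}I^N/N!$, where $I=\sum_i|\psi_i|^2$. Change variables from $X_L$ to $I$. Then $I$ has a Gamma law of shape $N+1$, independent of $\xi$, and the measure is restricted to

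$$X_L=y_L+(I-N)/\sigma-Y^L_{11}>0.$$

Here $Y^L_{pq}=L^{-2}\sum_i:\!\varphi_L^p\bar\varphi_L^q\!:$.

Since $\sqrt N/\sigma\to0$, the variable $(I-N)/\sigma$ tends to zero with bounded exponential moments. Also $\mathbb Ee^{-pY_{11}^L}\le\exp(\frac12p^2\sum_jv_j^2)$ for $p>0$. Thus every $\mathbb Ee^{pX_L}$ is bounded uniformly in $L$.

*Step 2: the classical interaction.* Let $V_L$ be (15) with $g_L,X_L,Y^L_{pq}$ in place of $g,X,Y_{pq}$, and set it to zero when $X_L\le0$. We follow Nelson's argument [15].

Let $G$ be the covariance of $\varphi_L$. A label $K$ will denote restriction to $|j|\le K$. With norms taken in the normalized site average, Parseval's identity gives $\|G-G_K\|_2\le C/K$. The Hausdorff-Young inequality gives $\|G\|_6,\|G_K\|_6\le C$. For $m=p+q\le4$, Wick's rule then yields

$$\mathbb E|Y_{pq}^L-Y_{pq}^{L,K}|^2=\frac{p!\,q!}{L^2}\sum_i\big[G(i)^m-G_K(i)^m\big]\le\frac CK.$$

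At fixed $K$, the truncated variables converge as $L\to\infty$. Hence $Y^L_{pq}\to Y_{pq}$ in mean square.

Define $V_L^K$ by truncating the $Y$ variables while keeping $X_L$. For $X_L>0$ it is $g_L/2$ times the average of

$$h_i^2-4G_K(0)h_i+2G_K(0)^2,\qquad h_i=|\sqrt{X_L}+\varphi_{L,K}(i)|^2.$$

Therefore $V_L^K\ge-g_LG_K(0)^2\ge-C\log^2K$ for $K\ge2$.

Gaussian polynomials of degree $m$ obey $\|Y\|_p\le(p-1)^{m/2}\|Y\|_2$ for $p\ge2$ [15]. This gives $\|X_L\|_p\le Cp$ and $\|V_L-V_L^K\|_p\le Cp^2K^{-1/2}$. For large $K$, Markov's inequality with $p$ a small multiple of $K^{1/4}$ gives

$$P(V_L<-C\log^2K-1)\le e^{-K^{1/4}/C}.$$

All moments $\mathbb Ee^{-pV_L}$ are thus uniformly bounded. Since $P(X=0)=0$, uniform integrability gives

$$\int w_se^{-pV_L}d\mathsf M\to\mathbb E[e^{sX-pV};X>0],\qquad p=0,1,2.\tag{17}$$

*Step 3: occupation noise.* The unconstrained Poisson mean of $B$ given $\psi$ is exactly $V_L$. We claim that, for some $a>0$, the following bounds hold outside a set of $\mathsf M$-measure $e^{-L^a}$:

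$$I\le2N,\qquad\max_i|\varphi_L(i)|^2\le L^{1/10},\qquad\max_in_i\le L^{1/8},\qquad|B-V_L|\le L^{-1/4}.$$

The first two follow from Gamma and Gaussian tails, since $G(0)=O(\log L)$. Together they imply $|\psi_i|^2\le CL^{1/10}$.

For the last two, drop the constraint $\sum_in_i=N$. Integration over $\sigma\,dX_L$ then costs a factor of at most $2N$. Poisson tails give the third bound.

Truncating each $n_i$ at $L^{1/8}$ changes the mean of $B$ by less than any power of $L$. It leaves $L^2$ independent terms, each bounded by $CL^{-7/4}\log^2L$. Hoeffding's inequality bounds the probability of a deviation $\frac12L^{-1/4}$ by $2\exp[-L/(C\log^4L)]$. This proves the claim.

Since $e^{-B}\le e^{C\log^2L}$, Hölder's inequality makes the exceptional set negligible. So (17) also holds with $B$ in place of $V_L$. Using $n_i\le N$ on that set, we also obtain $\int w_s(1+n_i)^3d\mathsf M\le CL^{3/8}$.

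The normalization $\int w_s\,d\mathsf M$ stays bounded away from zero. Indeed, $P(X>0)>0$, because $\sum_j\lambda_j^{-1}=\infty$ makes $-Y_{11}=\sum_j(1-|\xi_j|^2)/\lambda_j$ unbounded above.

*Step 4: imaginary time.* The hopping amplitudes $J_{ii'}$ of $H_s$ are nonnegative, with row sums at most 5. The Feynman-Kac formula therefore gives a stationary probability measure $\mathbf P$ on periodic occupation histories, with

$$\mathcal Z_L(s)=\Big(\int w_s\,d\mathsf M\Big)\,\mathbf Ee^{-\bar B},\qquad\bar B=\frac1\beta\int_0^\beta B(\tau)\,d\tau.$$

Its law at each time is the normalized measure $w_s\mathsf M$.

By the spectral representation, $\mathbf E[B(\tau)B(0)]$ is convex in $\tau$. Comparing it with its tangent at zero gives

$$\begin{aligned}\mathbf E|B(\tau)-B(0)|^2&\le\beta\langle[B,[H_s,B]]\rangle_s\\&=\beta^3U^2\sum_{i\ne i'}J_{ii'}\langle a_i^\dagger(n_i-n_{i'})^2a_{i'}\rangle_s.\end{aligned}$$

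Here $a_i$ is the annihilation operator at site $i$, and $\langle\cdot\rangle_s$ is the canonical average for $H_s$. By Cauchy-Schwarz and Step 3, the right side is at most $C\beta^3U^2L^{19/8}$. This tends to zero because $U=O(L^{-2}\log L)$ and $\beta=O(\log L)$.

Jensen's inequality gives $\mathbf Ee^{-2\bar B}\le\mathbf Ee^{-2B(0)}\le C$. Combining this with $|e^{-a}-e^{-b}|\le|a-b|(e^{-a}+e^{-b})$, we find

$$\mathcal Z_L(s)\to\mathbb E[e^{sX-V};X>0],\qquad0\le s\le1.$$

*Step 5: the condensate.* Both $N_0$ and $e^{-\tau H}$ have nonnegative entries in the site occupation basis. The Dyson series of $\mathcal Z_L(s)$ therefore has nonnegative coefficients, and $|\mathcal Z_L(s)|\le\mathcal Z_L(1)$ on the complex unit disc. By Vitali's theorem, the derivatives at zero converge. This proves (16).

The moment bounds above are locally uniform in $(y,g)$, and $P(X=0)=0$. Hence $f$ is continuous. It is positive because $P(X>0)>0$. ∎

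## V. Summary

The Popov equation has at most two solutions for every lattice, filling and repulsion. Its second branch exists exactly when $U>U_*$, and ends below twice the ideal gas temperature. On large square lattices that bound is saturated, while both critical temperatures and the jump vanish as $1/\log L$.

The two main observations of [3] have different fates in the Bose-Hubbard model. The growth of the condensate with weak repulsion is real at every positive temperature, and Popov theory gives its leading slope below $T_{C1}$. The jump is absent throughout the regime (13), including all $g>g_*$, where the approximation predicts it.

Theorems 1 and 2 concern the approximation. Theorems 3 and 4 are exact, but concern weak coupling. We have not determined the exact condensate curve at fixed $U>0$ as $L\to\infty$, where the phase fluctuations studied in [7] must be controlled.
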